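# Fixed-T Estimation of Quantile Panel Data Models with Individual Location and Scale Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** The location-scale model of Machado and Santos Silva (2019) is a standard tool for estimating quantile effects from panel data, but its estimator needs the number of periods $T$ to diverge. In this paper, we solve the incidental parameter problem of this model for fixed $T$. The quantile effects are identified from three periods if the scale takes three distinct values for some individuals. With four periods the usual rank condition suffices, so binary regressors are allowed. We construct an estimator that is consistent without a model for the individual effects, and prove that no such estimator exists for two periods. For sub-Gaussian errors with an $r$-Hölder density, its rate is $(\log\log N/\log N)^{(r+1)/2}$, which is minimax up to the $\log\log N$ factor. Finally, the scale coefficients are shown to be estimable at rate $\sqrt N$ from three periods.

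## 1 Introduction

Most of the theory of quantile regression with fixed effects, which goes back to Koenker (2004), concerns long panels. Kato, Galvao and Montes-Rojas (2012) established asymptotic normality; Galvao and Kato (2016) derived the bias of a smoothed estimator; Arellano, Higgins and Weidner (2026) and Chiang and Wu (2026) did so without smoothing. For short panels, Rosen (2012) and Khan and Tamer (2026b) studied how much a quantile restriction identifies; Chernozhukov et al. (2015) identified effects for individuals whose regressors do not move; Khan and Tamer (2026a) obtained a $\sqrt N$-consistent estimator under a stationarity condition that makes the slope constant across quantiles.

In applications, a popular alternative is the method of moments quantile regression of Machado and Santos Silva (2019), extended by Rios-Avila, Siles and Canavire-Bacarreza (2024). Each individual has its own location and its own scale. Thus both the slopes and the fixed effects vary across quantiles.

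This flexibility brings $2N$ incidental parameters. The existing estimator fits all of them, so its justification requires $T\to\infty$. To our knowledge, it has been open whether the quantile effects in this model can be consistently estimated with fixed $T$, and at what rate.

The closest results are the following. Canay (2011) identified the model in which the individual effect is a pure location shift. For that case, Ponomareva (2011) proposed recovering the distribution from its moments, an idea that we also use. She further obtained identification with quantile-dependent effects when the covariates are continuous. Arellano and Bonhomme (2016) allow several individual effects, but with two effects their argument uses five periods and completeness conditions. Almuzara (2020) and Botosaru (2023) identified individual volatility in models of earnings dynamics. In the present model, the regressors shift an unobserved scale by an unknown amount, and this shift has to be recovered along with the error distribution.

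The main goal of this paper is to answer the fixed-$T$ question. We prove identification without completeness conditions or continuous covariates, construct a consistent estimator, and give lower bounds on both the number of periods and the rate. The lower bound on the rate shows that the slow convergence of our estimator is a feature of the model.

Section 2 presents the model and the identification result. Section 3 defines the estimator and gives its asymptotic properties. Section 4 contains the lower bounds, and Section 5 concludes. All proofs are in the Appendix.

## 2 Revisiting the Model of Machado and Santos Silva (2019)

### 2.1 The Model and Estimator

For $i=1,\dots,N$ and $t=1,\dots,T$, let
$$
Y_{it}=\alpha_i+X_{it}'\beta+\sigma_{it}U_{it},\qquad \sigma_{it}=\delta_i+X_{it}'\gamma>0, \tag{1}
$$
where $X_{it}\in\mathbb R^d$. Write $X_i=(X_{i1},\dots,X_{iT})$. The errors $U_{it}$ are i.i.d. with distribution function $F$ and quantile function $q$, and are independent of $(X_i,\alpha_i,\delta_i)$. Let $\mu_j=\mathbb E[U_{it}^j]$, and normalize $\mu_1=0$ and $\mu_2=1$. The conditional $\tau$-quantile of $Y_{it}$ is
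$$
\alpha_i+\delta_iq(\tau)+X_{it}'\theta(\tau),\qquad \theta(\tau)=\beta+\gamma q(\tau).
$$
The parameter of interest is $\theta(\tau)$, which does not depend on how the scale of $U_{it}$ is normalized.

Machado and Santos Silva (2019) estimate $\beta$ by the within estimator, regress the absolute residuals on $X_{it}$ and individual dummies, and take a sample quantile of the standardized residuals. When $T$ is fixed, each residual mixes the errors of all periods, and the estimated scales do not converge.

We work instead with differences of $e_{it}=\sigma_{it}U_{it}$, which are observed once $\beta$ is known. Define
$$
\Delta X_{it}=X_{it}-X_{i1},\qquad z_{it}=\Delta X_{it}'\gamma,\qquad z_i=(z_{i1},\dots,z_{iT}),
$$
so that $\sigma_{it}=\sigma_{i1}+z_{it}$.

### 2.2 Identification with Fixed $T$

**Assumption 1.** Individuals are randomly sampled from model (1), and:

(i) $\sum_t\mathbb E[\Delta X_{it}\Delta X_{it}']$ is finite and positive definite.

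(ii) Either $T\ge4$, or $T=3$ and $z_{i1},z_{i2},z_{i3}$ are distinct with positive probability.

(iii) $\mu_4<\infty$ and $\mathbb E[\sigma_{i1}^4|X_i]<\infty$ almost surely.

(iv) All $\mu_j$ and $\mathbb E[\sigma_{i1}^j|X_i]$ are finite, and $F$ is determined by its moments.

Assumption 1(i) is the rank condition of the within estimator. The conditional law of $(\alpha_i,\delta_i)$ given $X_i$ may be discrete or degenerate, and $\alpha_i$ needs no moments. Theorem 4(iii) shows that the determinacy condition in 1(iv) cannot be dropped.

**Theorem 1.** *Under Assumption 1(i)–(iii), any other structure of the form (1) that generates the same law of $(X_i,Y_{i2}-Y_{i1},\dots,Y_{iT}-Y_{i1})$ has the same $\beta$ and $\gamma$. If Assumption 1(iv) also holds, it has the same $\theta(\tau)$ for every $\tau\in(0,1)$, and the same $F$ when $\gamma\neq0$.*

To describe the argument, condition on $X_i$ and drop the index $i$. Let $v_t=\mathbb E[\sigma_t^2]$ and $C_{ts}=\mathbb E[\sigma_t^2\sigma_s^2]$. For distinct periods $t,s,u$, define
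$$
V_t=(e_t-e_s)(e_t-e_u),\qquad H_u=(e_t-e_s)^2(e_t-e_u)(e_s-e_u).
$$
The statistic $V_t$ is due to Grubbs (1948). Expanding the products gives
$$
\mathbb E[V_t]=v_t,\qquad \mathbb E[H_u]=C_{tu}+C_{su}-2C_{ts}. \tag{2}
$$
Neither expectation involves $F$. When the three scales are distinct, their positivity implies that (2) determines $z$.

Next, label three periods so that $\sigma_t=\sigma-a_t$, with $0=a_1\le a_2\le a_3$ and $a_3>0$. Let $m_j=\mathbb E[\sigma^j]$, and define
$$
A_k=(e_1-e_2)^k-(e_3-e_2)^k,\qquad k\ge3,
$$
$$
R_k=\begin{cases}(e_1-e_2)^k,&k\text{ even},\\ (e_2-e_3)^{k-1}(e_2-e_1)(e_3-e_1)-(e_1-e_2)^{k-1}(e_1-e_3)(e_2-e_3),&k\text{ odd}.\end{cases} \tag{3}
$$
Their expectations are known polynomials in the $\mu_j$, $m_j$ and $a_t$. Lemma 2 shows that these equations can be solved one at a time. For $k=1,2,\dots$, first solve the equation of $A_k$ for $\mu_k$ (if $k\ge3$), and then solve the equation of $R_k$ for $m_k$. Each step is linear and has a positive slope. We call this procedure *the recursion*.

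**Remark 1:** With $T=3$ and a single binary regressor, Assumption 1(ii) fails. Theorem 1 still holds if $\sum_tX_{it}$ takes each of the values 1 and 2 with positive probability; see the end of its proof. We do not know whether it holds when only one of these values occurs. □

## 3 A New Estimator Based on Moment Recursion and Smoothing

### 3.1 The New Estimator

From now on, $(X_i,\alpha_i,\delta_i)$ are treated as nonrandom. The estimator uses the constants $c_0,C_0$ of Assumption 2 below. Define the weight
$$
\omega(z)=\begin{cases}|(z_1-z_2)(z_1-z_3)(z_2-z_3)|,&T=3,\\ 1,&T\ge4.\end{cases}
$$

In the first step, let $\hat\beta$ be the within estimator. In all sample moments, replace $e_{it}-e_{is}$ by $Y_{it}-Y_{is}-(X_{it}-X_{is})'\hat\beta$.

In the second step, divide $[-C_0,C_0]^{dT}$ into $\lfloor N^{1/(4dT)}\rfloor^{dT}$ equal cubes, called cells. Assign individuals to cells according to $X_i$, and retain the cells that contain at least $N^{1/2}$ individuals.

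Let $\Psi(z,G,\mu_4)$ be the vector of all moments of orders two and four of $(e_t-e_1)_{t\le T}$ when $\sigma_1\sim G$ and $\sigma_t=\sigma_1+z_t$. Let $\Theta$ be the set of $(z,G,\mu_4)$ such that $z_1=0$, $G$ has at most five atoms, all scales lie in $[c_0/2,2C_0]$, and $1\le\mu_4\le16C_0^4$. In each retained cell, minimize over $\Theta$ the distance between $\Psi$ and its sample analogue. Let $\hat z_i$ be the fitted $z$ in the cell of individual $i$, and set
$$
\tilde\gamma=\arg\min_g\sum_{i\text{ retained}}\omega(\hat z_i)\sum_t(\hat z_{it}-\Delta X_{it}'g)^2 .
$$

In the third step, choose the retained individual $i^*$ for whom $X_{i^*t}'\tilde\gamma$ has the largest range over $t$. Label the maximizing period 1, the minimizing period 3, and any other period 2. Set $\hat a_t=(X_{i^*1}-X_{i^*t})'\tilde\gamma$. Run the recursion with $\hat a$ and the averages of (3) over the cell of $i^*$, up to order
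$$
K=\lfloor\eta\log N/\log\log N\rfloor ,
$$
where $\eta>0$ is a small constant. This gives $\hat\mu_3,\dots,\hat\mu_K$. Set $(\hat\mu_0,\hat\mu_1,\hat\mu_2)=(1,0,1)$.

In the last step, we smooth the indicator function. Let $\psi$ be a kernel whose Fourier transform is real, even, infinitely differentiable, supported on $[-1,1]$, and equal to one near zero. Let $\Gamma(x)=\int_{-\infty}^x\psi(u)du$ and $h=2eC_0/\sqrt K$. Define
$$
\hat F(x)=\sum_{j=0}^K\Gamma^{(j)}(x/h)\frac{(-1)^j\hat\mu_j}{h^j\,j!},\qquad \hat q(\tau)=\inf\{x:\hat F(x)\ge\tau\},
$$
$$
\hat\theta(\tau)=\hat\beta+\tilde\gamma\,\hat q(\tau).
$$
If any step is undefined, set $\hat\theta(\tau)=0$.

**Remark 2:** Smoothed indicators were used in quantile problems by Horowitz (1998) and Galvao and Kato (2016), and $\psi$ is a flat-top kernel in the sense of Politis and Romano (1999). Here smoothing allows the indicator to be replaced by a polynomial, whose expectation can be estimated even though no $U_{it}$ can. Polynomial extrapolation is used for a related purpose by Gassiat, Le Corff and Lehéricy (2022). □

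### 3.2 Rate of Convergence

**Assumption 2.** $T\ge3$ and $\tau\in(0,1)$ are fixed. For constants $0<c_0<C_0$ and $r>0$:

(i) $\|X_{it}\|\le C_0$, $\|\gamma\|\ge c_0$, and $c_0\le\sigma_{it}\le C_0$.

(ii) $\mathbb E|U_{it}|^j\le(C_0\sqrt j)^j$ for all $j\ge1$.

(iii) The smallest eigenvalue of $N^{-1}\sum_i\omega(z_i)\sum_t\Delta X_{it}\Delta X_{it}'$ is at least $c_0$.

(iv) $F$ has a density $f$ whose Hölder norm of order $r$ is at most $C_0$, and $f\ge c_0$ on $[q(\tau)-c_0,q(\tau)+c_0]$.

Assumption 2(iii) is the sample version of Assumption 1(i)–(ii). The $\alpha_i$ are unrestricted. The $\delta_i$ enter only through the bounds in 2(i), so they may depend on the regressors in any way.

**Theorem 2.** *There exists $\eta_0>0$ such that, for each $\eta\in(0,\eta_0]$ and some $C<\infty$,*
$$
\sup P\left[\|\hat\theta(\tau)-\theta(\tau)\|>C\left(\frac{\log\log N}{\log N}\right)^{(r+1)/2}\right]\to0\quad\text{as }N\to\infty,
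$$
*where the supremum is over all regressors, parameters, individual effects and distributions satisfying Assumption 2.*

### 3.3 Asymptotic Distribution for the Scale Coefficients

The slow rate in Theorem 2 comes from $q(\tau)$ alone. To estimate $\gamma$ more precisely, let $T=3$; in a longer panel, use any three periods that satisfy Assumption 2.

Let $D_i=(V_1,V_2,V_3,H_1,H_2)'$ be the statistics of individual $i$. By (2),
$$
\mathbb E[D_i]=B_0(z_i)+B(z_i)\mathbf m_i,\qquad \mathbf m_i=(\sigma_{i1},\sigma_{i1}^2,\sigma_{i1}^3)',
$$
where $B_0$ and the $5\times3$ matrix $B$ are known polynomials in $z$. The matrix
$$
\Pi(z)=\det(B'B)I-B\,\mathrm{adj}(B'B)B'
$$
satisfies $\Pi B=0$, so it removes the individual scale.

Divide the regressor space into cubes of a fixed small side $\epsilon_0$. Let $z_i(g)=(\Delta X_{it}'g)_{t\le3}$. Let $\phi_i(\beta,g)$ be the vector with one block per cube, whose only nonzero block is that of $X_i$ and equals
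$$
\Pi(z_i(g))\{D_i-B_0(z_i(g))\}.
$$
Define $\hat\gamma$ as the minimizer of $\|N^{-1}\sum_i\phi_i(\hat\beta,g)\|$ over $\|g-\tilde\gamma\|\le1/\log N$.

Let $J$ and $J_\beta$ be the expected derivatives of $N^{-1}\sum_i\phi_i$ with respect to $g$ and $\beta$ at the true values. With $\ddot X_{it}=X_{it}-T^{-1}\sum_sX_{is}$, define
$$
\xi_i=\phi_i(\beta,\gamma)+J_\beta\Big(\frac1N\sum_{j,t}\ddot X_{jt}\ddot X_{jt}'\Big)^{-1}\sum_t\ddot X_{it}e_{it}.
$$

**Theorem 3.** *Let $T=3$, let Assumption 2(i)–(iii) hold, and let $\epsilon_0$ be sufficiently small. Then the smallest singular value of $J$ is bounded away from zero, and*
$$
\sqrt N(\hat\gamma-\gamma)=-(J'J)^{-1}J'\frac1{\sqrt N}\sum_{i=1}^N\xi_i+o_P(1).
$$
*If the variance of the leading term converges to $\mathbf V$, then $\sqrt N(\hat\gamma-\gamma)\overset{d}{\to}\mathcal N(0,\mathbf V)$.*

**Remark 3:** The slope of regressor $j$ varies across quantiles if and only if $\gamma_j\ne0$, and the sign of $\gamma_j$ gives the direction. Thus, Theorem 3 allows inference on this question at the parametric rate. □

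## 4 Lower Bounds

Call the scales *close* if $\max_t\sigma_{it}\le(1+1/T)\min_t\sigma_{it}$ for every $i$. For bounded regressors and any $\gamma$, this holds when the $\delta_i$ are large enough.

**Theorem 4.** *(i) Let $T\ge3$, and let $c_0$ be small and $C_0$ large enough, depending on $\tau$ and $r$. Fix any regressors, $\beta$, $\gamma$ and $\delta_i$ that satisfy Assumptions 2(i) and 2(iii) and give close scales. There is $c>0$ such that every estimator $\check\theta$ satisfies*
$$
\liminf_{N\to\infty}\ \sup_{F,\,\alpha_1,\dots,\alpha_N}P\big[\|\check\theta-\theta(\tau)\|\ge c(\log N)^{-(r+1)/2}\big]\ge\tfrac12,
$$
*where $F$ ranges over the distributions satisfying Assumptions 2(ii) and 2(iv).*

*(ii) Let $T=2$ and $\tau\ne1/2$, and let the regressors be bounded. No estimator of $\theta(\tau)$ is consistent for all $\gamma$ and all sequences $(\alpha_i,\delta_i)$ with scales in $[c_0,C_0]$. This is so even if $\beta$ is known and $F$ is known to be standard normal.*

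*(iii) For every $T\ge3$, there are two structures that satisfy Assumption 1 except for the determinacy of $F$, generate the same law of the data, and have different functions $\theta(\cdot)$.*

Parts (i) and (ii) show that the rate in Theorem 2 is optimal up to a power of $\log\log N$, and that three is the smallest possible number of periods. Part (i) uses oscillating perturbations, a device familiar from deconvolution (Carroll and Hall, 1988).

**Remark 4:** Part (ii) concerns arbitrary sequences of fixed effects. It does not rule out identification from two periods when $\alpha_i$ is drawn from a fixed distribution. □

## 5 Conclusion

In this paper, we show that the quantile effects in the location-scale panel model can be consistently estimated with a fixed number of periods. Three periods are necessary. They are sufficient when the scale takes three distinct values for enough individuals, and four periods suffice without this condition. With three distinct scales, the location and scale coefficients are estimable at the parametric rate, whereas the best uniform rate for the quantile effects is logarithmic.

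The $\log\log N$ gap between Theorems 2 and 4 and the exceptional design in Remark 1 remain open. Our quantile estimator was designed to establish the rate. We have not studied its finite sample behavior, and a data-driven choice of $K$ would be needed for empirical use.

## A Proof of the Main Results

Throughout, $c$ and $C$ denote positive constants that depend only on $T,d,\tau,r,c_0,C_0$ and the kernel. They may change from line to line.

**Lemma 1.** *Let $T\ge3$. Consider two structures $(z,G,F)$ and $(\tilde z,\tilde G,\tilde F)$ with $z_1=\tilde z_1=0$, positive scales, finite fourth moments and the same $\Psi$. Then $z=\tilde z$ in each of the following cases: (a) $z$ has three distinct entries; (b) $T\ge4$; (c) $\mu_4=\tilde\mu_4$.*

*Proof.* By (2), the structures share every $v_t$ and every difference $C_{ts}-C_{tu}$ with $t,s,u$ distinct. Let $\bar\sigma_t=\mathbb E[\sigma_t]$. Since $v_t-v_s=(z_t-z_s)(\bar\sigma_t+\bar\sigma_s)$, the entries of $z$ and $\tilde z$ have the same ordering and the same ties.

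(a) Label the three periods $1,2,3$. Let $\zeta=\sigma_t-\bar\sigma_t$, which does not depend on $t$, and let $\nu=\mathbb E[\zeta^2]$ and $\kappa=\mathbb E[\zeta^3]$. Then $v_t=\bar\sigma_t^2+\nu$. For $\{t,s,u\}=\{1,2,3\}$,
$$
\begin{aligned}
C_{ts}-v_tv_s&=4\nu\bar\sigma_t\bar\sigma_s+2\kappa(\bar\sigma_t+\bar\sigma_s)+\mathrm{Var}(\zeta^2)\\
&=\text{const}+4\nu v_u-b\sqrt{v_u-\nu},
\end{aligned}\tag{A.1}
$$
where the constant does not depend on $u$, and
$$
b=4\nu(\bar\sigma_1+\bar\sigma_2+\bar\sigma_3)+2\kappa\ \ge\ 2\,\mathbb E[\sigma_1\zeta^2]\ \ge\ 0.
$$
Suppose that $\nu>\tilde\nu$. Subtracting (A.1) for the two structures shows that the function
$$
x\mapsto4(\nu-\tilde\nu)x^2-bx+\tilde b\sqrt{x^2+\nu-\tilde\nu}
$$
takes the same value at the distinct points $\bar\sigma_1,\bar\sigma_2,\bar\sigma_3$. This is impossible, because the function is strictly convex. By symmetry, $\nu=\tilde\nu$. Hence $\bar\sigma_t=\sqrt{v_t-\nu}$ is shared for every $t$, and $z=\tilde z$.

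(b), (c) By (a), we may assume that $z_t=z_s$ for some $t\ne s$. Then $C_{tt}=C_{ts}$ and
$$
\mathbb E[(e_t-e_s)^4]=(2\mu_4+6)C_{ts}. \tag{A.2}
$$
The off-diagonal entries of $(C_{ts})$ are shared up to one additive constant. In case (c), (A.2) determines this constant. In case (b), it is determined by
$$
\mathbb E[(e_1-e_2)^2(e_3-e_4)^2]=C_{13}+C_{14}+C_{23}+C_{24},
$$
and (A.2) then determines $\mu_4$. In both cases, $C_{uu}$ is determined for each $u\neq t$ by
$$
\mathbb E[(e_t-e_u)^4]=\mu_4(C_{tt}+C_{uu})+6C_{tu}. \tag{A.3}
$$
The numbers $(z_t-z_u)^2<\mathbb E[(\sigma_t+\sigma_u)^2]$ have sum $2(v_t+v_u)$ and product $C_{tt}-2C_{tu}+C_{uu}$. Therefore $(z_t-z_u)^2$ is the smaller root of a shared quadratic. The sign of $z_t-z_u$ is also shared, which proves the claim. ∎

**Lemma 2.** *Let $\sigma_t=\sigma-a_t>0$, with $0=a_1\le a_2\le a_3$ and $a_3>0$. Let $d_j=\mathbb E[(U_1-U_2)^j]$, and assume that the moments involved are finite.*

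*(i) The polynomial $\mathbb E[A_k]$ involves only $\mu_j$ with $j\le k$ and $m_j$ with $j\le k-1$. It is affine in $\mu_k$, with slope at least $a_3m_{k-1}$.*

*(ii) The polynomial $\mathbb E[R_k]$ involves only $\mu_j$ with $j\le\max(k,2)$ and $m_j$ with $j\le k$. It is affine in $m_k$. The slope is $d_k$ if $k$ is even, and at least $2a_3d_{k-1}$ if $k$ is odd.*

*Proof.* (i) We have
$$
\mathbb E[A_k]=\sum_{j=1}^k\binom kj(-1)^{k-j}\mu_j\mu_{k-j}\,\mathbb E[\sigma_2^{k-j}(\sigma_1^j-\sigma_3^j)].
$$
Each expectation on the right is that of a polynomial in $\sigma$ of degree at most $k-1$. The slope in $\mu_k$ is $\mathbb E[\sigma_1^k-\sigma_3^k]\ge a_3m_{k-1}$.

(ii) The even case is immediate, and $\mathbb E[R_1]=2a_3m_1-a_3^2$. For odd $k\ge3$, define
$$
\begin{aligned}
p(x,y,w)&=\mathbb E[(xU_1-yU_2)^{k-1}(xU_1-wU_3)(yU_2-wU_3)]\\
&=\mathbb E[(xU_1-yU_2)^{k-1}(xyU_1U_2+w^2)].
\end{aligned}
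$$
This polynomial is homogeneous of degree $k+1$ and symmetric in $(x,y)$. Moreover,
$$
\mathbb E[R_k|\sigma]=p(\sigma_3,\sigma_2,\sigma_1)-p(\sigma_1,\sigma_2,\sigma_3).
$$
The power $\sigma^{k+1}$ cancels. The coefficient of $\sigma^k$ is $a_3(p_w-p_x)$, where the derivatives are taken at $(1,1,1)$. At this point, $p_w=2d_{k-1}$, and Euler's identity gives $2p_x+p_w=(k+1)p$. Thus
$$
p_w-p_x=3d_{k-1}-\tfrac{k+1}2\,p(1,1,1).
$$
Let $g_1,g_2\ge0$ be the gaps between the order statistics of $U_1,U_2,U_3$. Averaging over permutations of the three variables gives
$$
3p(1,1,1)=\mathbb E\big[g_1g_2(g_1+g_2)\{g_1^{k-2}+g_2^{k-2}-(g_1+g_2)^{k-2}\}\big]\le0.
$$
The result follows. ∎

**Proof of Theorem 1:** Mark the second structure with tildes. For $k\geq1$, Jensen's inequality gives
$$
\mathbb E[|\tilde e_t-\tilde e_s|^k\,|X]\ge\mathbb E[\tilde\sigma_t^k|X]\,\mathbb E|\tilde U|^k.
$$
Hence the second structure has finite conditional moments of every order at which the first one does. Since $\mathbb E[Y_t-Y_1|X]=\Delta X_t'\beta$, Assumption 1(i) gives $\beta=\tilde\beta$. The differences $e_t-e_s$ therefore have the same joint conditional law in both structures.

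If $T\ge4$, Lemma 1(b) gives $z=\tilde z$ almost surely. If $T=3$, Lemma 1(a) gives $z=\tilde z$ on a set of values of $X$ that has positive probability. At such a value, the recursion up to $A_4$ gives $\mu_4=\tilde\mu_4$. Lemma 1(c) then gives $z=\tilde z$ almost surely. In both cases, Assumption 1(i) implies $\gamma=\tilde\gamma$.

If $\gamma=0$, then $\theta(\tau)=\beta$. Otherwise $z$ is nonconstant with positive probability. At such a value of $X$, Lemma 2 and induction give $\mu_k=\tilde\mu_k$ for all $k$. Hence $F=\tilde F$.

Finally, consider the design in Remark 1. If $\gamma=0$, the $v_t$ are equal and so $\tilde\gamma=0$. Otherwise, let $z_t=z_s\ne z_u$. By (2), (A.2) and (A.3), the structures share
$$
x_1=C_{tu}-C_{tt},\qquad x_2=\mu_4(C_{uu}-C_{tt}).
$$
The quadratic in Lemma 1 has a shared sum of roots, and their product is $x_2/\mu_4-2x_1$. Its smaller root, $\gamma^2$, is strictly increasing in this product. The sign of $x_2$ is opposite in the two patterns. Thus $\tilde\mu_4\ne\mu_4$ would imply both $\tilde\gamma^2>\gamma^2$ and $\tilde\gamma^2<\gamma^2$. Hence $\tilde\mu_4=\mu_4$, and Lemma 1(c) applies. ∎

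**Lemma 3.** *In the setting of Lemma 2, let the scales lie in $[c_0/2,2C_0]$, let $a_3\ge c$, and let Assumption 2(ii) hold. There is a constant $L$ with the following property for every $K\ge4$. Suppose that the recursion is run up to order $K$ with inputs that differ from $\mathbb E[A_k]$ and $\mathbb E[R_k]$ by at most $\epsilon\le K^{-LK}$. Then it is well defined, and*
$$
\max_{k\le K}|\hat\mu_k-\mu_k|\le K^{LK}\epsilon .
$$

*Proof.* Let $\mathcal M$ be the polynomial map from the unknowns $(m_1,m_2,\mu_3,m_3,\dots,\mu_K,m_K)$ to the expectations of $(R_1,R_2,A_3,R_3,\dots,A_K,R_K)$. By Lemma 2, its Jacobian $\mathcal J$ at the true value is lower triangular. We first bound $\mathcal J^{-1}$.

Let $W=\max\{1,|U_t|,|U_t-U_s|:t,s\le3\}$ and $w_j=\mathbb E[W^j]$. Then $w_j$ is nondecreasing and $w_j\le(Cj)^{j/2}$. For even $j$, we have $w_j\le7d_j$, because $d_j\ge\mu_j\ge1$. Splitting the expectation at $W=C(2j+2)=:R$ gives
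$$
w_{j+1}\le Rw_j+R^{-j-1}w_{2j+2}\le(R+1)w_j .
$$
Also, $c\le m_{j+1}/m_j\le C$.

Divide each row of order $k$ by $w_km_k$. Multiply the column of $\mu_j$ by $w_j$ and the column of $m_j$ by $m_j$. Let $\Lambda=K^C$, with $C$ large. By Lemma 2, every diagonal entry of the scaled matrix is at least $1/\Lambda$.

A statistic $S$ of order $k$ consists of at most two products of $n\in\{k,k+1\}$ differences. Each difference has the form $\sigma(U_t-U_s)-(a_tU_t-a_sU_s)$, where the two coefficients are bounded by $W$ and $CW$. Therefore
$$
|\partial\mathbb E[S]/\partial m_j|\le2\binom njC^{n-j}w_n .
$$
In the expansion of one product, at most $\binom nj2^{n-j}$ terms have degree $j$ in a given $e_t$. Since $0<\sigma_t\le\sigma$, it follows that
$$
|\partial\mathbb E[S]/\partial\mu_j|\le6\binom nj2^{n-j}w_{n-j}m_n .
$$
After scaling, an entry in a row of order $k$ and a column of order $j\le k$ is thus at most $\Lambda^{k-j+1}$ in absolute value.

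Solve the scaled linear system for a right-hand side with entries bounded by one. Let $x_k$ be the largest absolute value among the unknowns of order $k$. Forward substitution gives
$$
x_k\le2\Lambda^3\Big(1+2\sum_{j<k}\Lambda^{k-j+1}x_j\Big).
$$
By induction, $x_k\le\Lambda^{7k}$ when $\Lambda\ge4$. The scaling factors and their inverses are at most $K^{CK}$. Hence $\|\mathcal J^{-1}\|_\infty\le Q:=K^{CK}$.

The map $\mathcal M$ has degree at most four, its coefficients have absolute sum at most $C^K$, and the true unknowns are bounded by $K^{CK}$. After enlarging $Q$, the Jacobian is therefore $Q$-Lipschitz on the unit ball around the true value.

Let $\hat{\mathcal M}$ be the vector of inputs, and let $\epsilon\le1/(4Q^3)$. Then
$$
x\mapsto x-\mathcal J^{-1}(\mathcal M(x)-\hat{\mathcal M})
$$
maps the ball of radius $2Q\epsilon$ around the true value into itself, and its derivative has norm at most $1/2$ there. It has a fixed point, at which the Jacobian of $\mathcal M$ is invertible. The diagonal entries of this Jacobian are the slopes used by the recursion. They are nonzero, so the recursion returns the fixed point. ∎

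**Proof of Theorem 2:** All bounds below hold with probability tending to one, uniformly under Assumption 2. Note that Assumptions 2(i) and 2(iii) imply $\|\gamma\|\le C$.

**Step 1:** Since $\mathbb E\|\hat\beta-\beta\|^2\le C/N$, we have $\|\hat\beta-\beta\|\le N^{-1/4}$. Assumption 2(ii) gives $\max_{i,t}|U_{it}|\le\log N$.

Consider the statistics that define $\Psi$, together with $A_k$ and $R_k$ for $k\le K$ and all ordered triples of periods. There are at most $CK$ of them. Replacing $\beta$ by $\hat\beta$ changes each by at most
$$
N^{-1/4}(C\log N)^{K+1}\le N^{-1/4+C\eta}.
$$
At the true $\beta$, each has variance at most $K^{CK}\le N^{C\eta}$. There are at most $N^{1/4}$ cells, and each retained cell has at least $N^{1/2}$ individuals. By Chebyshev's inequality, the probability that some cell average deviates from its mean by more than $N^{-1/10}$ is at most $CKN^{-1/20+C\eta}$. Thus, for small $\eta$, all sample averages are within $2N^{-1/10}$ of their means at the true $\beta$.

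**Step 2:** We use the Łojasiewicz inequality (Bochnak, Coste and Roy, 1998, Corollary 2.6.7). It states that if $f_1$ and $f_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $f_2$ vanishes wherever $f_1$ does, then $|f_2|\le C|f_1|^\rho$ for some $C,\rho>0$.

Parametrized by atoms and weights, $\Theta$ is compact and semialgebraic, and $\Psi$ is a polynomial. Every $\mu_4\ge1$ is the fourth moment of some standardized distribution. Lemma 1 therefore gives, on $\Theta\times\Theta$,
$$
\{\omega(z)+\omega(\tilde z)\}\|z-\tilde z\|\le C\|\Psi-\tilde\Psi\|^\rho. \tag{A.4}
$$

Fix a retained individual $i$, and let $G$ be the empirical distribution of $\sigma_{j1}$ over its cell. By Carathéodory's theorem, $G$ can be replaced by a distribution on five of its atoms with the same first four moments. The cell has diameter $O(N^{-1/(4dT)})$. Hence $(z_i,G,\mu_4)\in\Theta$ for large $N$, and the sample moments are within $N^{-c}$ of $\Psi(z_i,G,\mu_4)$. The fitted moments are then within $2N^{-c}$ of the same vector.

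By (A.4), with a smaller $c$,
$$
\{\omega(z_i)+\omega(\hat z_i)\}\|\hat z_i-z_i\|\le N^{-c}.
$$
Since $\omega$ is Lipschitz on bounded sets, this also gives $|\omega(\hat z_i)-\omega(z_i)|^2\le CN^{-c}$. At most a fraction $N^{-1/4}$ of the individuals is discarded. The Gram matrix that defines $\tilde\gamma$, divided by $N$, thus has smallest eigenvalue at least $c_0/2$. It follows that
$$
\|\tilde\gamma-\gamma\|\le N^{-c}, \tag{A.5}
$$
where $c>0$ does not depend on $\eta$.

**Step 3:** Assumptions 2(i) and 2(iii) imply that a fixed positive fraction of the individuals has $\|z_i\|\ge c$. Hence $\hat a_3\ge c$ by (A.5).

Use the period labels chosen by the estimator. Consider the reference structure in which $\sigma$ has the empirical distribution of $\sigma_{i1}$ over the cell of $i^*$, and $\sigma_t=\sigma-\hat a_t$. For each individual in this cell, $|\sigma_{it}-(\sigma_{i1}-\hat a_t)|\le N^{-c}$. The reference structure therefore satisfies the conditions of Lemma 3.

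By Step 1, the inputs of the recursion differ from their expectations under this structure by at most
$$
K^{CK}N^{-c}+2N^{-1/10}.
$$
Lemma 3 is deterministic, so it applies although $\hat a$ is random. Since $K^K\le N^{\eta}$, taking $\eta$ small gives $\max_{k\le K}|\hat\mu_k-\mu_k|\le N^{-c}$ for some $c>0$.

**Step 4:** Let
$$
F_h(x)=\mathbb E[\Gamma((x-U)/h)]=\int F(x-hu)\psi(u)du.
$$
The kernel decays faster than any power, and all its moments of positive order vanish. Assumption 2(iv) thus gives $\sup_x|F_h(x)-F(x)|\le Ch^{r+1}$.

Because the Fourier transform of $\psi$ is supported on $[-1,1]$, we have $\sup_{j,x}|\Gamma^{(j)}(x)|\le C$. Expanding $\Gamma$ around $x/h$ yields
$$
\begin{aligned}
\sup_x|\hat F(x)-F_h(x)|&\le Ce^{1/h}\max_{k\le K}|\hat\mu_k-\mu_k|+\frac{C\,\mathbb E|U|^{K+1}}{h^{K+1}(K+1)!}\\
&\le Ce^{1/h}N^{-c}+C2^{-K}.
\end{aligned}
$$
Both terms are $o(h^{r+1})$. Thus $\sup_x|\hat F(x)-F(x)|\le Ch^{r+1}$, and the lower bound on $f$ gives $|\hat q(\tau)-q(\tau)|\le Ch^{r+1}$. Combining this with (A.5) and the bound on $\hat\beta$ completes the proof. ∎

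**Proof of Theorem 3:** Let $M(z,\mathbf m)=B_0(z)+B(z)\mathbf m$. Suppose that $z$ has distinct entries and that $\mathbf m$ contains the first three moments of a distribution giving positive scales. We claim that the Jacobian of $M$ with respect to $(z_2,z_3,\mathbf m)$ is nonsingular.

In the notation of Lemma 1, $(v_1,v_2,v_3,\nu,b)$ are smooth local coordinates for the arguments. By (2) and (A.1), the values of $M$ are smoothly equivalent to $(v_1,v_2,v_3)$ and the differences across $u$ of $4\nu v_u-b\sqrt{v_u-\nu}$. A null vector of the Jacobian thus has $\dot v=0$, and makes
$$
\dot\nu\Big(4\bar\sigma_u^2+\frac b{2\bar\sigma_u}\Big)-\dot b\,\bar\sigma_u
$$
constant in $u$. Since $b\ge0$, the function $4x^2+b/(2x)$ is strictly convex for $x>0$. Hence $\dot\nu=0$, and then $\dot b=0$. This proves the claim.

It follows that $B(z)$ has rank three and $\Pi(z)\partial_zM(z,\mathbf m)$ has rank two. By compactness, the smallest singular value of the latter is bounded away from zero when $\omega(z)\ge c$ and the scales lie in $[c_0/2,2C_0]$.

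Since $\Pi B=0$, the nonzero block of $\mathbb E[\phi_i(\beta,g)]$ is
$$
\Pi(z_i(g))\{M(z_i,\mathbf m_i)-M(z_i(g),\mathbf m_i)\}.
$$
It vanishes at $g=\gamma$. Its derivative there in the direction $y$ is $-\Pi(z_i)\partial_zM(z_i,\mathbf m_i)z_i(y)$, where the zero first entry of $z_i(y)$ is omitted. This expression is affine in $\mathbf m_i$.

Fix a unit vector $y$. By Assumption 2(iii), a fraction at least $c$ of the individuals has both $\omega(z_i)\ge c$ and $\|z_i(y)\|\ge c$. Some cube contains at least $c\epsilon_0^{3d}N$ of them. Let $i$ be one of these, let $n$ be the number of individuals in the cube, and let $\bar{\mathbf m}$ be the average of their $\mathbf m_j$. The corresponding block of $Jy$ equals
$$
-\frac nN\big\{\Pi(z_i)\partial_zM(z_i,\bar{\mathbf m})z_i(y)+O(\epsilon_0)\big\}.
$$
For small $\epsilon_0$, its norm is at least $c\epsilon_0^{3d}$. This proves the assertion about $J$.

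The average $\bar\phi=N^{-1}\sum_i\phi_i$ is a polynomial in $(\hat\beta-\beta,g)$. Its coefficients are averages of independent variables with bounded variances. Hence, uniformly over bounded $g$,
$$
\bar\phi(\hat\beta,g)=\frac1N\sum_i\xi_i+J(g-\gamma)+O_P(\|g-\gamma\|^2+N^{-1}),
$$
and its derivative in $g$ is $J+O_P(\|g-\gamma\|+N^{-1/2})$.

The bound (A.5) does not use Assumption 2(iv). It shows that $\gamma$ is feasible and $\|\hat\gamma-\gamma\|\le2/\log N$ with probability tending to one. The inequality $\|\bar\phi(\hat\beta,\hat\gamma)\|\le\|\bar\phi(\hat\beta,\gamma)\|$ then gives $\hat\gamma-\gamma=O_P(N^{-1/2})$. In particular, $\hat\gamma$ is an interior point, and its first order condition gives the stated expansion. The $\xi_i$ are independent, have mean zero, and have bounded fourth moments. Lyapunov's theorem gives the limit distribution. ∎

**Proof of Theorem 4:** We first record a consequence of close scales. Let $S\subset\{1,\dots,T\}$ have odd size, and let $\varepsilon_t=\pm1$ for $t\in S$. The less frequent sign occurs $n\le(T-1)/2$ times, and the other occurs at least $n+1$ times. Therefore
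$$
\Big|\sum_{t\in S}\frac{\varepsilon_t}{\sigma_{it}}\Big|\ge\frac{(n+1)-n(1+1/T)}{\max_t\sigma_{it}}\ge\frac1{2C_0}. \tag{A.6}
$$

(i) Let $\varphi$ be the standard normal density and $q_0$ its $\tau$-quantile. For large $\lambda$, define
$$
f_\pm(u)=\varphi(u)\{1\pm\lambda^{-r}g_\lambda(u)\},\qquad g_\lambda(u)=\sin(\lambda u)-\lambda e^{(1-\lambda^2)/2}\sin u .
$$
The function $g_\lambda$ is odd and bounded, and $\int u\varphi(u)g_\lambda(u)du=0$. Thus $f_\pm$ are densities with mean zero and variance one. They lie between $\varphi/2$ and $2\varphi$, and their Hölder norms of order $r$ are bounded in $\lambda$. Hence they satisfy Assumptions 2(ii) and 2(iv).

Choose $\lambda\in[A\sqrt{\log N},2A\sqrt{\log N}]$ with $|\cos(\lambda q_0)|=1$, where $A$ is a large constant. Integration by parts gives
$$
F_\pm(q_0)=\tau\mp\lambda^{-r-1}\{\varphi(q_0)\cos(\lambda q_0)+O(\lambda^{-1})\}.
$$
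Since $f_\pm\le1$ and $\|\gamma\|\ge c_0$, the two values of $\theta(\tau)$ differ by at least $c\lambda^{-r-1}$.

Draw the $\alpha_i$ independently from $\mathcal N(0,1)$. Let $p_\pm$ and $p_0$ be the densities of $(Y_{it}-X_{it}'\beta)_{t\le T}$ under $f_\pm$ and $\varphi$. Then
$$
p_+(y)-p_-(y)=2p_0(y)\sum_{|S|\text{ odd}}\lambda^{-r|S|}\,\mathbb E_0\Big[\prod_{t\in S}g_\lambda\Big(\frac{y_t-\alpha_i}{\sigma_{it}}\Big)\,\Big|\,y\Big].
$$
Under $p_0$, the conditional law of $\alpha_i$ is normal with variance $(1+\sum_t\sigma_{it}^{-2})^{-1}\ge c$. Up to a uniform error $Ce^{-c\lambda^2}$, each product is a combination of complex exponentials in $\alpha_i$. By (A.6), their frequencies are at least $\lambda/(2C_0)$ in absolute value. Hence $|p_+-p_-|\le Ce^{-c\lambda^2}p_0$.

The total variation distance between the laws of the two samples is therefore at most $CNe^{-c\lambda^2}$, which tends to zero for large $A$. The two error probabilities of any test between them sum to at least $1-o(1)$. The claim follows, since a supremum over the $\alpha_i$ is at least the average under their prior.

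(ii) Fix an admissible configuration with $\gamma\ne0$, and let $\tilde\gamma=\gamma/2$. Choose $\tilde\delta_i$ so that the new scales are positive and
$$
\tilde\sigma_{i1}^2+\tilde\sigma_{i2}^2=\sigma_{i1}^2+\sigma_{i2}^2 .
$$
The new scales have half the original difference and the same sum of squares, so they lie between the original scales. With normal errors, $e_{i1}-e_{i2}$ has the same law in both configurations.

Draw $\alpha_i\sim\mathcal N(0,4^iA^2)$ independently. In either configuration, the law of $(e_{i1}-e_{i2},\alpha_i+e_{i2})$ is within total variation $C_0/(2^iA)$ of the law of $(e_{i1}-e_{i2},\alpha_i)$. The laws of the two infinite samples are thus within $2C_0/A$ of each other, which is less than one for large $A$.

Suppose that an estimator were consistent for all sequences of effects. By dominated convergence, it would be consistent under both mixtures. Its two limits differ by $\gamma q_0/2\ne0$, so the total variation distance would equal one. This is a contradiction.

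(iii) Take random regressors, $\gamma\neq0$ and a constant $\delta_i$ that satisfy Assumption 1(i)–(ii) and give close scales in $[c_0,C_0]$. Let $f_0$ be an even, rapidly decreasing density with variance one, whose characteristic function $\chi_0$ is supported on some interval $[-b_0,b_0]$. For $\lambda>b_0$, the functions
$$
f_\pm(u)=f_0(u)\{1\pm\sin(\lambda u)\}
$$
are distinct densities with the same moments as $f_0$. Their characteristic functions are
$$
\chi_\pm(x)=\chi_0(x)\pm\frac{\chi_0(x+\lambda)-\chi_0(x-\lambda)}{2\mathrm i}.
$$

Let $\alpha_i$ be independent of the regressors, with characteristic function $\chi_\alpha$ supported on $[-1,1]$. Given $X_i$, the characteristic function of $(Y_{it}-X_{it}'\beta)_{t\le T}$ at $(x_1,\dots,x_T)$ is
$$
\chi_\alpha\Big(\sum_tx_t\Big)\prod_t\chi_\pm(\sigma_{it}x_t).
$$
The two products differ only in terms with an odd number of shifted factors. By (A.6), such a term can be nonzero only if
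$$
\Big|\sum_tx_t\Big|\ge\frac{\lambda}{2C_0}-\frac{Tb_0}{c_0}.
$$
For large $\lambda$, the factor $\chi_\alpha$ vanishes at all such points. The two structures thus generate the same law, while their quantile functions differ. ∎

## References

Almuzara, M. (2020). Heterogeneity in transitory income risk. Working paper.

Arellano, M. and S. Bonhomme (2016). Nonlinear panel data estimation via quantile regressions. *Econometrics Journal* 19.

Arellano, M., A. Higgins and M. Weidner (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.

Bochnak, J., M. Coste and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

Botosaru, I. (2023). Time-varying unobserved heterogeneity in earnings shocks. *Journal of Econometrics* 235.

Canay, I. A. (2011). A simple approach to quantile regression for panel data. *Econometrics Journal* 14.

Carroll, R. J. and P. Hall (1988). Optimal rates of convergence for deconvolving a density. *Journal of the American Statistical Association* 83.

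Chernozhukov, V., I. Fernández-Val, S. Hoderlein, H. Holzmann and W. Newey (2015). Nonparametric identification in panels using quantiles. *Journal of Econometrics* 188.

Chiang, H. D. and W. B. Wu (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.

Galvao, A. F. and K. Kato (2016). Smoothed quantile regression for panel data. *Journal of Econometrics* 193.

Gassiat, É., S. Le Corff and L. Lehéricy (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Annals of Statistics* 50.

Grubbs, F. E. (1948). On estimating precision of measuring instruments and product variability. *Journal of the American Statistical Association* 43.

Horowitz, J. L. (1998). Bootstrap methods for median regression models. *Econometrica* 66.

Kato, K., A. F. Galvao and G. V. Montes-Rojas (2012). Asymptotics for panel quantile regression models with individual effects. *Journal of Econometrics* 170.

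Khan, S. and E. Tamer (2026a). Stationary errors and quantile regression in short panels. arXiv:2608.08750.

Khan, S. and E. Tamer (2026b). Identification in linear quantile panel models. arXiv:2609.10925.

Koenker, R. (2004). Quantile regression for longitudinal data. *Journal of Multivariate Analysis* 91.

Machado, J. A. F. and J. M. C. Santos Silva (2019). Quantiles via moments. *Journal of Econometrics* 213.

Politis, D. N. and J. P. Romano (1999). Multivariate density estimation with general flat-top kernels of infinite order. *Journal of Multivariate Analysis* 68.

Ponomareva, M. (2011). Identification in quantile regression panel data models with fixed effects and small T. Working paper, University of Western Ontario.

Rios-Avila, F., L. Siles and G. Canavire-Bacarreza (2024). Estimating quantile regressions with multiple fixed effects through method of moments. IZA Discussion Paper 17262.

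Rosen, A. M. (2012). Set identification via quantile restrictions in short panels. *Journal of Econometrics* 166.
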